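\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Tn}{{\mathcal T}_n}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Rul}{\mathcal{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Middle terms of extensions]{A geometric rule for middle terms of extensions in tubes and over string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Marsh identified the dimension of an extension group in a tube with a number of negative crossings of arcs in an annulus. We show that smoothing negative crossings in a prescribed order produces exactly the middle terms of all extensions between two arbitrary objects, together with the number of extensions having each middle term. Their formula is the case of the split extension. We deduce this from a rule for short exact sequences over any string algebra. For direct sums of string modules the rule is independent of the field and gives a count without cancellation. For band modules it also determines the possible eigenvalues.
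\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, and write $\Tn$ for the tube of rank $n$, whose objects are the finite dimensional nilpotent representations of a cyclically oriented quiver with $n$ vertices. Following Baur and Marsh~\cite{bm}, we draw the uniserial object $M[a,b]$, with composition factors $S_{a+1},\dots,S_{b-1}$ from the socle upwards, as an arc $[a,b]$ in the universal cover of an annulus. It is defined up to translation by $n$, and we set $M[a,a+1]=0$. The arc $[a,b]$ crosses $[c,d]$ \emph{negatively} if $c<a<d<b$. The main theorem of~\cite{bm}, found independently by Warkentin~\cite{w}, says that $\dim\Ext^1(M[a,b],M[c,d])$ is the number of translates of $[c,d]$ which $[a,b]$ crosses negatively. Our aim is to read off from the crossings all the middle terms as well.

Let $A=\bigoplus_i M[a_i,b_i]$ and $B=\bigoplus_j M[c_j,d_j]$. List the triples $(i,j,m)$ with
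\begin{equation}\label{e:list}
c_j+mn<a_i<d_j+mn
\end{equation}
in order of decreasing $a_i-c_j-mn$, breaking ties lexicographically by $(i,j)$. A \emph{run} goes through this list once, changing the arcs as it goes. At $(i,j,m)$, let $[a,b]$ be the current $i$th arc of $A$, and let $[c,d]$ be the translate by $mn$ of the current $j$th arc of $B$. If $c<a<d<b$, the run either \emph{smooths} the crossing, replacing these arcs by $[a,d]$ and $[c,b]$ respectively, or \emph{declines} it. Otherwise nothing happens. The \emph{output} of a run $R$ is the object given by the final arcs. Let $s(R)$ and $\delta(R)$ be the numbers of crossings smoothed and declined, and let $\Ext^1(A,B)_E$ be the set of extension classes with middle term isomorphic to $E$.

\begin{theorem}\label{t:tube}
Let $A,B,E$ be arbitrary objects of $\Tn$.
\begin{enumerate}
\item[(a)] There is an exact sequence $0\to B\to E\to A\to 0$ if and only if $E$ is the output of a run.
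\item[(b)] If $k=\Fq$ then, summing over the runs with output $E$,
$$\frac{|\Ext^1(A,B)_E|}{|\Ext^1(A,B)|}=\sum_R (1-q^{-1})^{s(R)}q^{-\delta(R)}.$$
\item[(c)] If $k$ is algebraically closed and $\Ext^1(A,B)_E$ is non-empty, its codimension is the least value of $\delta(R)$ over these runs.
\end{enumerate}
\end{theorem}

The theorem of Baur and Marsh is the case $E=A\oplus B$ of (c); see Corollary~\ref{c:bm}. As an example, take $n=1$ and $A=B=M[0,3]$. There are three runs. Their outputs have Jordan types $(4)$, $(3,1)$, $(2,2)$, and their weights in (b) are $1-q^{-1}$, $(1-q^{-1})q^{-1}$, $q^{-2}$.

Tubes consist of modules over a string algebra, and models by curves are now available for string algebras in general~\cite{bcs}. We prove a rule in this generality. To three modules $A,B,E$ we attach an explicit finite set $\Rul(A,B,E)$ of \emph{rulings}, which depends only on their strings and bands. A ruling is a common smoothing of a diagram for $E$ and a diagram in which $A$ is stacked on $B$, subject to one inequality at each smoothed crossing.

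\begin{theorem}\label{t:intro}
Let $A,B,E$ be finite dimensional modules over a string algebra.
\begin{enumerate}
\item[(a)] If they are direct sums of string modules then, over any field, there is an exact sequence $0\to B\to E\to A\to0$ if and only if $\Rul(A,B,E)\neq\emptyset$.
\item[(b)] Suppose that $k$ is algebraically closed and that, within each of the three modules, no band has a repeated eigenvalue. Then there is such a sequence if and only if some ruling balances the eigenvalues.
\end{enumerate}
\end{theorem}

Balancing is a system of monomial equations (Definition~\ref{d:balanced}). The full statement, Theorem~\ref{t:main}, also extends the count in Theorem~\ref{t:tube}(b) and allows repeated eigenvalues. In that case it does not determine the sizes of the Jordan blocks on the bands.

For gentle algebras, bases of extension groups between indecomposables, and the middle terms of the basis elements, were found in~\cite{bdmty,cps}; they correspond to resolving a single crossing~\cite{cs,ops}. For type $A$ and tubes see also~\cite{bbm}. These results do not describe the middle terms of general linear combinations. For arbitrary objects of $\mathcal T_1$ the middle terms are given by the Green--Klein theorem~\cite{kl}, and Schwer's formula~\cite{sc} counts them with weights like those above. For $\Tn$, Hall polynomials exist~\cite{gu,ri} and can be computed recursively~\cite{dz}. Independence of the field was proved for the Kronecker quiver by Sz\'ant\'o~\cite{sz}.

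In Section 2 we model modules by curves in a trivalent graph, and describe short exact sequences by flags. In Section 3 we introduce rulings and prove the rule for string algebras. In Section 4 we specialise it to obtain Theorem~\ref{t:tube}. Section 5 gives two examples concerning the hypotheses.

Several of our tools are adapted from elsewhere. The representations of graphs below are a variant of the nets in~\cite{hkk}, and their filtrations go back to Gelfand and Ponomarev~\cite{gp}. The analysis at one crossing is Deodhar's~\cite{de}. Our rulings are modelled on the normal rulings of Legendrian knot theory~\cite{cp}, and on their use for counting points~\cite{hr,stz}. Closest in method is the work of Haiden~\cite{h1,h2}, who uses flags and rulings to study Legendrian skein relations and maps skein algebras to Hall algebras of surfaces.

\section{Curves and flags for a string algebra}

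\subsection{String algebras and tracks}

All modules are finite dimensional. A \emph{string algebra} $\Lambda$ is the quotient of the path algebra of a finite quiver $Q$ by a set of paths of length at least $2$, subject to two conditions. At most two arrows start and at most two end at each vertex, and each arrow has at most one non-zero composite with an arrow on either side. We allow $\Lambda$ to be infinite dimensional.

Over any field, each module is a direct sum of string and band modules, and the decomposition is unique~\cite[Theorems 1.1, 1.2, 1.4]{cb}. Collecting the summands on one oriented band gives an invertible matrix, unique up to conjugacy, called its \emph{monodromy}. The size of this matrix is the \emph{multiplicity} of the band. Whenever eigenvalues are mentioned, $k$ is algebraically closed.

\begin{definition}
A \emph{track} $\Theta$ is a finite graph whose vertices have valency $1$ (\emph{free ends}) or $3$ (\emph{forks}). The half-edges at a fork are called the \emph{lower branch}, the \emph{trunk} and the \emph{upper branch}. A \emph{representation} $V$ of $\Theta$ consists of a finite dimensional space $V_e$ for each edge $e$ and an exact sequence
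$$0\to V_{\rm lower}\to V_{\rm trunk}\to V_{\rm upper}\to 0$$
for each fork.
\end{definition}

A path is \emph{smooth} if, whenever it goes through a fork, it uses the trunk and one branch. An \emph{arc} is a smooth path between free ends. A \emph{closed curve} is a smooth closed path which is not a proper power. Curves are taken up to reversal and rotation. A \emph{system} is a finite list of curves, and a \emph{passage} is one traversal of an edge by one of them. A system is \emph{separated} if each edge with a free end carries at most one passage.

The representations of $\Theta$ form an extension-closed class of modules over a string algebra, which has a vertex for each edge, and two arrows with zero composite for each fork. Its strings are the smooth paths and its bands are the closed curves. Band modules are exact at every fork, and a string module is so precisely when the string is an arc. Hence every representation has a \emph{shape}: the system of its arcs and closed curves, with their multiplicities. A system $\varepsilon$ of arcs is the shape of a unique representation $V(\varepsilon)$, up to isomorphism.

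\subsection{The track of a string algebra}\label{ss:track}

Give each vertex of $Q$ two \emph{sides}. By the usual choice of signs~\cite[\S2]{cb}, we can place the heads and tails of the arrows on sides as follows. Each side has at most one head and at most one tail, and $xy=0$ in $\Lambda$ whenever the head of $y$ and the tail of $x$ share a side. Let $\Lambda'$ be the string algebra defined by these relations alone. Then $\Lambda$ is a quotient of $\Lambda'$. If $\Lambda$ is gentle, or is the path algebra of a cycle, we can arrange that $\Lambda'=\Lambda$.

We build a track. For each vertex $i$ take an edge $e_i$. It is the trunk of one fork for each side $\sigma$ of $i$, with lower branch $u_\sigma$ and upper branch $v_\sigma$. For each arrow $x$, from a side $\sigma$ of $i$ to a side $\sigma'$ of $i'$, take an edge $w_x$ which is also the trunk of two forks. One has lower branch $v_\sigma$ and a new edge as upper branch. The other has upper branch $u_{\sigma'}$ and a new edge as lower branch. All remaining ends are free, and we call their edges \emph{legs}.

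A representation $V$ gives a $\Lambda'$-module $\Phi V$, on which $x$ acts by
$$V_{e_i}\to V_{v_\sigma}\to V_{w_x}\to V_{u_{\sigma'}}\to V_{e_{i'}}.$$
The functor $\Phi$ is exact. It takes an arc to the string module read along it, or to zero if the arc meets no $e_i$. It identifies closed curves with bands and preserves monodromy.

Given modules $A$ and $B$, we define lifts $\hA$ and $\hB$. For a module $M$, a lift is specified by subspaces $U_\sigma\subseteq M_i$, placed on the edges $u_\sigma$, and factorisations
$$M_i/U_\sigma\hookrightarrow W_x\twoheadrightarrow U_{\sigma'}$$
of the arrows. The new edges then carry the cokernels and kernels. Let $y$ and $x$ be the arrows ending and starting on $\sigma$, a missing arrow being read as a zero map. Put
$$U_\sigma(A)=yA,\quad W_x(A)=A_i/U_\sigma(A),\qquad
U_\sigma(B)=\ker(x|_{B_i}),\quad W_x(B)=U_{\sigma'}(B).$$
Thus a string of $A$ which stops at the side $\sigma$ is completed to an arc by going along $v_\sigma$ to the first available leg. For a string of $B$ we go along $u_\sigma$ instead. No leg is used by both $\hA$ and $\hB$.

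\begin{lemma}\label{l:lift}
The linear map $\Phi:\Ext^1(\hA,\hB)\to\Ext^1_{\Lambda'}(A,B)$ is surjective.
\end{lemma}

\begin{proof}
Let $0\to B\to E\to A\to0$ be exact, and put $U_\sigma=U_\sigma(B)+yE$. Since $xU_\sigma=0$, we have $U_\sigma\cap B=U_\sigma(B)$. The image of $U_\sigma$ in $A$ is $U_\sigma(A)$. Let $W_x$ be the pushout of the two injections
$$E_i/U_\sigma\longleftarrow B_i/U_\sigma(B)\stackrel{x}{\longrightarrow}U_{\sigma'}(B).$$
It is an extension of $W_x(A)$ by $W_x(B)$, it contains $E_i/U_\sigma$, and it maps onto $U_{\sigma'}(B)+xE=U_{\sigma'}$. We obtain a lift $V$ of $E$ and a sequence $0\to\hB\to V\to\hA\to0$. It is exact on the new edges by the snake lemma, and elsewhere by construction.
\end{proof}

Finally, if $t\ge2$ ends of arcs lie on a leg, we attach to it a chain of $t-1$ forks and send these ends to its $t$ free ends, in any order. This amounts to choosing a complete flag on the space on the leg. In an extension of $\hA$ by $\hB$ this space equals that of $\hA$ or that of $\hB$, so Lemma~\ref{l:lift} still holds. From now on we use this enlarged track, and write $\alpha$ and $\beta$ for the shapes of $\hA$ and $\hB$. The system $\alpha\cup\beta$ is separated.

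\subsection{Diagrams and flaggings}

Let $F$ be a complete flag in a vector space, and let $P=(P_r)$ be a finite increasing filtration. The \emph{label} of level $j$ is the least $r$ with $P_r\cap F_j\not\subseteq F_{j-1}$. There is a basis adapted to both $F$ and $P$, so the label $r$ occurs $\dim P_r/P_{<r}$ times. Two complete flags are \emph{$j$-adjacent} if they differ exactly in their $j$-dimensional terms.

\begin{lemma}\label{l:adjacent}
Suppose that levels $j,j+1$ of $F$ have labels $(r,r')$, and let $F'$ range over the flags $j$-adjacent to $F$. The labels of the other levels are the same for $F'$ as for $F$. If $r\le r'$, every $F'$ has labels $(r',r)$. If $r>r'$, exactly one $F'$ has labels $(r',r)$ and the others have $(r,r')$. When distinct labels are exchanged, $F$, $F'$ and $P$ have a common adapted basis.
\end{lemma}

\begin{proof}
The case $r=r'$ is clear. Otherwise $P$ induces a line in the plane $F_{j+1}/F_{j-1}$, and level $j$ of a flag has the smaller label exactly when its $j$th term gives this line. For the last assertion we may assume $r>r'$, by symmetry. Then $F'$ is obtained by exchanging two vectors of a basis adapted to $F$ and $P$.
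\end{proof}

\begin{definition}
A \emph{diagram} $D$ of a system gives, along each edge, a sequence of total orders on the passages over that edge. Consecutive orders differ by exchanging two passages at adjacent levels; this is a \emph{crossing}. At a fork, the order on the trunk must be that on the lower branch followed by that on the upper branch. We write $\cro D$ for the number of crossings, and call the intervals into which they cut the edges \emph{stations}.

A \emph{$D$-flagging} of a representation $V$ is a complete flag in $V_e$ at each station of each edge $e$, with one level for each passage. The flags on the two sides of a crossing at levels $j,j+1$ must be $j$-adjacent. At a fork, the flag on the trunk must be the concatenation of those on the branches.
\end{definition}

The passage at level $j$ carries the line $F_j/F_{j-1}$. These lines are identified across forks. Across a crossing we identify them by the natural isomorphisms $F_j/F_{j-1}\to F_{j+1}/F'_j$ and $F'_j/F_{j-1}\to F_{j+1}/F_j$. So a flagging gives each oriented closed curve of $D$ a \emph{holonomy} in $k^*$.

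A \emph{ray} along an oriented edge is a smooth path starting with that edge which is infinite or stops at a free end. Rays along the same oriented edge are totally ordered: where two of them first diverge, the smaller takes the lower branch. A passage has one ray in each direction.

\begin{definition}
A diagram is \emph{taut} if, on each side of each crossing, the lower of the two crossing passages has the strictly smaller ray in the direction leading away from the crossing.
\end{definition}

\begin{lemma}
Every system has a taut diagram.
\end{lemma}

\begin{proof}
Order the passages through a vertex by following two of them in both directions and letting the nearest divergence decide. In case of equal distances use the direction along the trunk. Copies of a curve which never diverge are ordered by a fixed numbering. This is a lexicographic order, hence total, and it satisfies the condition at forks. Along each edge, join the orders at the two ends so that each pair crosses at most once.

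Suppose that a pair crosses on an edge. Then different divergences decide at the two ends. Let them lie at distance $g$ beyond the left end and $h$ beyond the right end. If each end used the divergence beyond the other, we would have $h+1\le g$ and $g+1\le h$. So each end uses the divergence on its own side, as required.
\end{proof}

\begin{prop}\label{p:taut}
Let $C$ be a taut diagram of a system $\varepsilon$.
\begin{enumerate}
\item[(a)] If $V$ has a $C$-flagging, then $V$ has shape $\varepsilon$. The holonomies of the copies of a closed curve are the eigenvalues of its monodromy.
\item[(b)] If $V$ has shape $\varepsilon$ and triangularisable monodromies, then it has a $C$-flagging.
\item[(c)] If $\varepsilon$ is a separated system of arcs, then $V(\varepsilon)$ has exactly one $C$-flagging.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix a decomposition of $V$ into string and band modules. For an oriented edge $e$, let $P_r\subseteq V_e$ be spanned by the standard basis vectors whose ray along $e$ is at most $r$.

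\textbf{Claim.} At each station, the label of each level is the ray of the passage of $C$ at that level.

We show by induction on $d$ that the two agree after truncation to $d$ edges. This is clear if $d=1$, or if $e$ points to a free end. Suppose that $e$ points to a fork. If $e$ is the trunk, then $P$ is the concatenation of the filtrations on the branches. If $e$ is a branch, then $P$ is induced from the trunk. In both cases, at the station next to the fork, the label of a line is $e$ followed by its label beyond the fork. By induction we have agreement to $d+1$ edges there.

Now move away from the fork through a crossing. By tautness, the truncated labels of its lower and upper levels satisfy $\bar r\le\bar r'$ before the crossing. If $\bar r<\bar r'$, the labels are exchanged, by Lemma~\ref{l:adjacent}, just as the passages are. If $\bar r=\bar r'$, both outcomes give the same truncations. This proves the claim.

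Thus $\varepsilon$ and the shape of $V$ have the same rays, with multiplicities. A system is determined by its rays starting at free ends together with its infinite rays, so $V$ has shape $\varepsilon$.

For an infinite ray $r$, the monodromy acts on $P_r/P_{<r}$. The flagging induces a complete flag on this space, whose graded pieces are the lines labelled $r$. This is compatible with the identifications at forks. It is also compatible with those at crossings, since distinct labels are exchanged there and Lemma~\ref{l:adjacent} gives a common adapted basis. So the monodromy is triangular, with the holonomies on its diagonal.

(b) Parallel copies of a passage do not cross in $C$, so the copies of each closed curve are consistently ordered. Choose bases making the monodromies triangular for these orders, and take the coordinate flags prescribed by $C$.

(c) Since $\varepsilon$ is separated, distinct passages over an edge have distinct rays in both directions. Fix a station, and let $l_j,r_j$ be the left and right rays at level $j$. If $j<j'$ and $l_j>l_{j'}$, the two passages must cross before they diverge on the left. Tautness at the nearest such crossing gives $r_j<r_{j'}$. Hence no $j'>j$ has both $l_{j'}\le l_j$ and $r_{j'}\le r_j$. Writing $P^-,P^+$ for the filtrations in the two directions, the claim now gives
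$$F_j=(P^-_{l_j}+F_{j-1})\cap(P^+_{r_j}+F_{j-1}).$$
This determines $F$ inductively.
\end{proof}

\subsection{Stacking diagrams}

Given diagrams $D_\alpha$ and $D_\beta$, we form the \emph{stacked diagram} $D$. In the middle of each edge, draw $D_\alpha$ above $D_\beta$. On approaching a fork along its trunk, the passages then form four blocks $(\beta',\beta'',\alpha',\alpha'')$, where one prime indicates the lower branch and two primes the upper. Just before the fork, cross each passage of $\beta''$ once with each passage of $\alpha'$. This gives the required order $(\beta',\alpha',\beta'',\alpha'')$.

\begin{lemma}\label{l:stack}
A $D$-flagging of $V$ is the same as a subrepresentation $U\subseteq V$ together with a $D_\beta$-flagging of $U$ and a $D_\alpha$-flagging of $V/U$. The holonomies correspond.
\end{lemma}

\begin{proof}
In the middle of an edge $e$, the term of the flag just above $D_\beta$ is a constant subspace $U_e$. The flags there amount to flags in $U_e$ and $V_e/U_e$.

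We recall a standard consequence of the Bruhat decomposition. Two flags are joined by a chain of adjacent flags following a given reduced word if and only if their relative position is the product of that word. The chain is then unique, and consists of coordinate flags for any basis adapted to its two ends.

So the condition at a fork $0\to V'\to V_e\to V''\to0$ is that $V_e$ has a basis in four blocks which gives the middle flag in the order $(\beta',\beta'',\alpha',\alpha'')$, and the concatenated flag in the order $(\beta',\alpha',\beta'',\alpha'')$. Such a basis shows that the sequences
$$0\to U'\to U_e\to U''\to0,\qquad 0\to V'/U'\to V_e/U_e\to V''/U''\to0$$
are defined, exact and compatible with the flags. Conversely, given this, we obtain the four blocks by lifting adapted bases of $U'$, $U''$, $V'/U'$, $V''/U''$ to $U'$, $U_e$, $V'$, $V_e$. The same basis shows that the identifications of lines agree.
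\end{proof}

\section{Rulings as a rule for middle terms}

By Section 2, a short exact sequence gives two flaggings of its middle term: one from its end terms, and one from its own shape. We now compare them.

Let $D$ and $C$ be diagrams of separated systems with the same number of passages over each edge. Interleave their crossings along each edge in any way. In this section, stations are the intervals cut out by the crossings of both diagrams.

\begin{definition}
A \emph{ruling} $\rho$ of $(D,C)$ is a bijection, at each station, between the levels of $D$ and the levels of $C$. Levels which correspond are \emph{partners}. At a fork, the bijection on the trunk is the union of those on the branches. At a crossing of levels $j,j+1$ in either diagram, the other levels keep their partners, and one of the following holds.
\begin{itemize}
\item \emph{Pass:} levels $j$ and $j+1$ exchange partners.
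\item \emph{Switch:} they keep their partners, and they are \emph{inverted}, meaning that the partner of $j$ is higher than the partner of $j+1$.
\end{itemize}
We write $s(\rho)$ for the number of switches, and set $\delta(\rho)=\frac12(\cro D-\cro C-s(\rho))$.
\end{definition}

To \emph{smooth} a crossing is to reconnect its two passages so that each stays on its level. A ruling identifies $D$ with $C$ once all its switches have been smoothed.

\begin{definition}\label{d:balanced}
Join a curve of $D$ to a curve of $C$ if they contain partners at some station. A connected component of the resulting graph is \emph{coherent} if all its curves are closed and can be oriented so that partners always point the same way. Suppose that each oriented closed curve $\gamma$ is given a scalar $\lambda_\gamma\in k^*$, which is inverted on reversing $\gamma$. The ruling \emph{balances} these scalars if, for each coherent component $K$ so oriented,
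$$\prod_{\gamma\in K\cap D}\lambda_\gamma=(-1)^{s(K)}\prod_{\gamma\in K\cap C}\lambda_\gamma,$$
where $s(K)$ is the number of switches in $K$.
\end{definition}

The curves meeting at a switch share a partner, so each switch lies in just one component.

Suppose that $V$ has both a $D$-flagging and a $C$-flagging. The relative position of the two flags gives a bijection at each station. By Lemma~\ref{l:adjacent}, with the other flag as $P$, these bijections form a ruling. We say that $V$ is \emph{doubly flagged} of this \emph{type}.

\begin{prop}\label{p:exist}
Over any field, every ruling $\rho$ is the type of a doubly flagged representation. Over an algebraically closed field, the holonomies which occur in type $\rho$ are exactly the families of scalars that $\rho$ balances.
\end{prop}

\begin{proof}
Given a doubly flagged representation, choose a basis adapted to both flags at each end of each station. At a fork we choose the three bases compatibly with the exact sequence. At a pass we use the same basis on both sides, by Lemma~\ref{l:adjacent}.

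At a switch, let $x,y$ be the basis vectors at levels $j,j+1$ on one side. On the other side, level $j$ is spanned by $x+ty$ with $t\neq0$, and we rescale $y$ to make $t=1$. We replace $(x,y)$ by $(x+y,y)$. As $y$ precedes $x$ in the other flag, the new basis is adapted to that flag too.

The two bases at a station $p$ differ by a matrix preserving both flags. Let $u_{p,j}\in k^*$ be its diagonal entries, one for each pair of partners. Conversely, given $\rho$ and any scalars $u_{p,j}$, gluing by these rules and by diagonal matrices defines a doubly flagged representation of type $\rho$. This proves the first statement.

All identifications of lines at forks and crossings take basis vectors to basis vectors, with one exception at each switch, where $x\equiv-y$ modulo $x+y$. So the holonomy of a closed curve is a sign times the product of the $u_{p,j}^{\pm1}$ along it, and the signs in a coherent component $K$ multiply to $(-1)^{s(K)}$.

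Since $k^*$ is divisible, the image of this monomial map, signs omitted, is cut out by the equations $\prod\lambda_\gamma^{n_\gamma}=1$ in which every $u_{p,j}$ cancels. Set $n_\gamma=0$ for arcs. Each $u_{p,j}$ belongs to one passage of a curve $\gamma$ of $D$ and one passage of a curve $\gamma'$ of $C$. It cancels when $n_\gamma=-n_{\gamma'}$ if they point the same way, and when $n_\gamma=n_{\gamma'}$ otherwise. Hence $(n_\gamma)$ vanishes on components which are not coherent. On a coherent component it is any multiple of the vector equal to $1$ on $D$ and $-1$ on $C$. Restoring the signs gives the balancing equations.
\end{proof}

Over $\Fq$, the \emph{mass} of a class of objects is the sum of $1/|\Aut|$ over their isomorphism classes.

\begin{prop}\label{p:mass}
The mass of the doubly flagged representations of type $\rho$, divided by the mass of all $D$-flagged representations, is $(1-q^{-1})^{s(\rho)}q^{-\delta(\rho)}$.
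\end{prop}

\begin{proof}
For a station $p$ with $N$ levels, fix a pair of flags in $\Fq^N$ in the relative position given by $\rho$. If this position has $\ell_p$ inversions, the stabiliser of the pair has order
$$h_p=(q-1)^Nq^{\binom N2-\ell_p}.$$
A doubly flagged representation of type $\rho$ is obtained by gluing these models at the crossings and forks. Isomorphisms are given by the product of the stabilisers. So the mass is the number of gluings divided by $\prod_p h_p$.

Consider a crossing between $p$ and $p'$. By Lemma~\ref{l:adjacent}, the number of gluings is $qh_{p'}$ for a pass with $\ell_{p'}=\ell_p+1$, and $h_{p'}$ for a pass with $\ell_{p'}=\ell_p-1$. Both equal $q^{1/2}(h_ph_{p'})^{1/2}$. For a switch the number is $(q-1)(h_ph_{p'})^{1/2}$.

At a fork, let $p$ be the station on the trunk, and let $p',p''$ be those on the branches, with $N',N''$ levels. Then $h_p=h_{p'}h_{p''}q^{N'N''}$, and the number of gluings is
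$$h_{p'}h_{p''}=q^{-N'N''/2}(h_ph_{p'}h_{p''})^{1/2}.$$
At a free end we have $N\le1$, and we write $1=(q-1)^{-N/2}h_p^{1/2}$.

Every station has two ends, so all the $h_p$ cancel. With $s=s(\rho)$, the mass is
$$\kappa\,(q-1)^sq^{(\cro D+\cro C-s)/2},\qquad
\kappa=\prod_{\rm forks}q^{-N'N''/2}\prod_{\rm free\ ends}(q-1)^{-N/2}.$$
For $D$-flagged representations we make the same computation with a single flag. Now $h_p=(q-1)^Nq^{\binom N2}$, and each crossing has $qh_p$ gluings. The mass is $\kappa q^{\cro D}$, and the result follows.
\end{proof}

We return to modules $A,B,E$ over $\Lambda$ and the track of Subsection~\ref{ss:track}. Choose taut diagrams of $\alpha$ and $\beta$, and let $D$ be the stacked diagram. Let $\mathcal L(E)$ be the finite set of systems $\varepsilon$ which have as many passages over each edge as $\alpha\cup\beta$, and which $\Phi$ takes to the strings and bands of $E$, with their multiplicities. Choose a taut diagram $C_\varepsilon$ of each, and put
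$$\Rul(A,B,E)=\coprod_{\varepsilon\in\mathcal L(E)}\{\text{rulings of }(D,C_\varepsilon)\}.$$
This set does not involve the field, and what follows holds for all the choices made. Call two modules \emph{alike} if they have the same string summands, with multiplicities, and their monodromies on each band have the same characteristic polynomial.

\begin{theorem}\label{t:main}
Let $A,B,E$ be modules over a string algebra $\Lambda$.
\begin{enumerate}
\item[(a)] If they are direct sums of string modules, then there is an exact sequence $0\to B\to E\to A\to0$ if and only if $\Rul(A,B,E)\ne\emptyset$.
\item[(b)] If in addition $k=\Fq$, then
$$|\Ext^1_\Lambda(A,B)_E|=|\Ext^1_{\Lambda'}(A,B)|\sum_{\rho\in\Rul(A,B,E)}(1-q^{-1})^{s(\rho)}q^{-\delta(\rho)}.$$
\item[(c)] Let $k$ be algebraically closed and let $A,B,E$ be arbitrary. There is an exact sequence $0\to B'\to E'\to A'\to0$ with terms alike to $B,E,A$ if and only if the eigenvalues of $A,B,E$ can be distributed over the copies of the corresponding closed curves so that some $\rho\in\Rul(A,B,E)$ balances them.
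\end{enumerate}
\end{theorem}

\begin{proof}
We start with (a) and (c); the condition on rulings is unchanged on passing to alike modules. By Lemma~\ref{l:lift}, an exact sequence lifts to $0\to\hB\to V\to\hA\to0$, and the shape $\varepsilon$ of $V$ lies in $\mathcal L(E)$. Proposition~\ref{p:taut}(b) and Lemma~\ref{l:stack} give $V$ a $C_\varepsilon$-flagging and a $D$-flagging, and hence a ruling. Their holonomies are the eigenvalues, by Proposition~\ref{p:taut}(a), and are balanced, by Proposition~\ref{p:exist}.

Conversely, Proposition~\ref{p:exist} turns a ruling into a doubly flagged representation $V$, with the prescribed holonomies in case (c). Lemma~\ref{l:stack} gives a subrepresentation $U$. By Proposition~\ref{p:taut}(a), the representations $U$, $V$, $V/U$ have shapes $\beta,\varepsilon,\alpha$ and the prescribed eigenvalues. Applying $\Phi$ gives the sequence. Its terms are $\Lambda$-modules, since they involve only strings and bands of $\Lambda$.

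For (b), Lemma~\ref{l:stack} and Proposition~\ref{p:taut} show that the $D$-flaggings of any $V$ correspond to the subrepresentations $U\cong\hB$ with $V/U\cong\hA$. By Riedtmann's formula~\cite{rie}, their number is
$$\frac{|\Ext^1(\hA,\hB)_V|\,|\Aut V|}{|\Hom(\hA,\hB)|\,|\Aut\hA|\,|\Aut\hB|}.$$
So the mass of the $D$-flagged representations with underlying representation $V$ is a constant times $|\Ext^1(\hA,\hB)_V|$.

Let $\varepsilon\in\mathcal L(E)$. By Proposition~\ref{p:taut}, a representation has one $C_\varepsilon$-flagging if it is isomorphic to $V(\varepsilon)$, and none otherwise. By Proposition~\ref{p:mass}, the proportion of classes in $\Ext^1(\hA,\hB)$ with middle term $V(\varepsilon)$ is therefore the sum of the weights of the rulings of $(D,C_\varepsilon)$. Now sum over $\varepsilon$. The map in Lemma~\ref{l:lift} has fibres of equal size, so we obtain the proportion of classes in $\Ext^1_{\Lambda'}(A,B)$ with middle term $E$. These are exactly the elements of $\Ext^1_\Lambda(A,B)_E$.
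\end{proof}

When no eigenvalue is repeated, alike modules are isomorphic. This proves Theorem~\ref{t:intro}.

\section{Smoothing negative crossings in the annulus}

Let $\Lambda=\Lambda'$ be the path algebra of the cycle with arrows $a+1\to a$, and let $A,B,E$ be objects of $\Tn$. They are direct sums of string modules. Write $w_a$ for the edge belonging to the arrow $a+1\to a$.

The arrows orient the whole track, and smooth paths can be oriented to follow them. A fork is a \emph{merge} if its trunk is outgoing and a \emph{split} otherwise. The track is a circle with incoming and outgoing legs. Incoming legs join the circle as upper branches, and outgoing legs leave it as lower branches. In the universal cover, an arc which joins at the start of $w_{b-1}$ or $e_{b-1}$, and leaves at the end of $e_{a+1}$ or $w_a$, is taken by $\Phi$ to $M[a,b]$. The arcs of $\alpha$ join at an edge $e$ and leave from an edge $w$; those of $\beta$ do the opposite.

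We choose the diagrams as follows. For $\alpha$ and for $\beta$, order passages by their forward rays. Crossings are needed only just after a merge, to shuffle the two branches, and we cross each pair at most once. For $\varepsilon\in\mathcal L(E)$, order passages by their backward rays, with crossings only just before a split. These diagrams are taut. Along an edge we then have, in order:
\begin{enumerate}
\item[(i)] crossings of $D$ after a merge, each moving a passage from the lower branch above one from the upper branch;
\item[(ii)] crossings of $D$ added by stacking before a split;
\item[(iii)] crossings of $C_\varepsilon$ before a split.
\end{enumerate}
Let $X$ be the set of crossings of kind (ii). For $S\subseteq X$, let $D_S$ be the result of smoothing $D$ at $S$.

\begin{lemma}\label{l:order}
The set $X$ is in bijection with the triples in~\eqref{e:list}. The free ends in Subsection~\ref{ss:track} can be assigned so that every arc of $D$ meets its crossings in $X$ in the order of the list.
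\end{lemma}

\begin{proof}
Off the circle, no edge carries both $\alpha$ and $\beta$. On the circle, the arc $[a,b]$ of $\alpha$ takes the lower branch of a split only at the end of $w_a$. A lifted arc $[c,d]$ of $\beta$ takes the upper branch there exactly when $c<a<d$. This gives the bijection.

The arc $[c,d]$ meets its crossings in order of decreasing $a$. For equal $a$, it meets the arcs of $\alpha$ from the lowest to the highest. The arc $[a,b]$ meets the passages of $\beta$ from the highest to the lowest. A passage which leaves the circle later is higher, so this is again the order of decreasing $a-c$. In both cases ties occur between arcs leaving along the same leg, and we can order these as we wish.
\end{proof}

In particular, every curve of $D_S$ meets crossings of $X$ in increasing order, so $D_S$ has no closed curves. Call $x\in X$ \emph{active} for $S$ if the lower of the two strands of $D_S$ entering $x$ has the larger backward ray. By Lemma~\ref{l:order}, this depends only on the elements of $S$ before $x$.

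\begin{prop}\label{p:active}
Taking the set of switches gives a bijection from $\Rul(A,B,E)$ to the set of $S\subseteq X$ such that $\Phi V(D_S)\cong E$ and every element of $S$ is active for $S$. Moreover, $\delta(\rho)$ is the number of active crossings outside $S$.
\end{prop}

\begin{proof}
After a merge, the partners of the passages from the lower branch are below those of the passages from the upper branch. So the first crossing of kind (i) is not inverted and must be a pass. Inductively they are all passes, and each adds one inversion. Reading backwards from a split, we see likewise that the crossings of kind (iii) are passes, and that each removes one inversion in the forward direction.

Hence the set $S$ of switches lies in $X$, and the ruling identifies $D_S$ with $\varepsilon$. This identification is unique, as the systems are separated. At the crossings in $X$, the diagram $C_\varepsilon$ is ordered by backward rays, so the entering levels are inverted exactly when the crossing is active. Conversely, any $S$ as in the statement defines a ruling with $\varepsilon=D_S$. This gives the bijection.

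Let $t$ be the number of active crossings outside $S$. Each of these removes an inversion, the other passes in $X$ add one, and switches make no change. The number of inversions is additive at forks and zero at free ends, so all the changes sum to zero:
$$(\cro D-|S|-t)-t-\cro C_\varepsilon=0.$$
Thus $t=\delta(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tube}]
We can build the sets $S$ by going once through the list. At an active crossing we smooth, with weight $1-q^{-1}$, or do not, with weight $q^{-1}$. At any other crossing we do nothing. By Proposition~\ref{p:active}, the product of these weights is the weight of the ruling.

Suppose that we have reached $x=(i,j,m)$ and have smoothed the earlier elements of $S$. By Lemma~\ref{l:order}, the upper strand entering $x$ continues along the $i$th arc of $\alpha$ to its end, and the lower strand along the $j$th arc of $\beta$. They therefore lie on the current arcs $[a,b]$ and $[c,d]$, with $a=a_i$ and $c=c_j+mn$. Both pass over $w_a$, so $c<a<\min(b,d)$. Smoothing $x$ replaces them by $[a,d]$ and $[c,b]$.

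Followed backwards, the strand which leaves the circle first takes an upper branch. So $x$ is active if $d<b$, and is not active if $d>b$. If $d=b$, no choice alters the arcs in the annulus, and the weights of the available choices sum to $1$. It follows that the total weight of $\Rul(A,B,E)$ equals the total weight of the runs with output $E$. Part (b) now follows from Theorem~\ref{t:main}(b). As all weights are positive, such a run exists exactly when a ruling does, so (a) follows from Theorem~\ref{t:main}(a).

For (c), the space $Z=\bigoplus_a\Hom_k(A_{a+1},B_a)$ of cocycles maps linearly onto $\Ext^1(A,B)$. An object of $\Tn$ is determined by the ranks of the paths acting on it. So the preimage of $\Ext^1(A,B)_E$ is the set of $k$-points of a locally closed subscheme $Y$ of an affine space over $\mathbb Z$, independent of $k$. Let $\delta$ be the least value of $\delta(R)$. By (b), $|Y(\Fq)|$ is asymptotic to a positive multiple of $q^{\dim Z-\delta}$. By the Lang--Weil estimate, the fibre of $Y$ at every prime has dimension $\dim Z-\delta$. The generic fibre has the same dimension as almost all of these, and (c) follows.
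\end{proof}

\begin{corollary}[\cite{bm,w}]\label{c:bm}
Over an algebraically closed field, $\dim\Ext^1(A,B)$ is the number of negative crossings of the arcs of $A$ with those of $B$.
\end{corollary}

\begin{proof}
A smoothing raises the sum of the squares of the lengths of the summands by $2(a-c)(b-d)>0$. So the only run with output $A\oplus B$ is the one which declines every negative crossing. A sequence with middle term $A\oplus B$ splits, as one sees by applying $\Hom(A,-)$ and counting dimensions. Thus $\Ext^1(A,B)_{A\oplus B}=\{0\}$, and Theorem~\ref{t:tube}(c) applies.
\end{proof}

\begin{remark}
Taking $n$ large gives Theorem~\ref{t:tube} for the linearly oriented quiver of type $A_\infty^\infty$, with the translates omitted.
\end{remark}

\section{Jordan blocks and type $D$}

The first example shows what would be involved in replacing ``alike'' by ``isomorphic'' in Theorem~\ref{t:main}(c). We leave that problem open.

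\begin{example}
Take arrows $x,x':1\to2$ and $y,y':2\to3$, with $yx'=y'x=0$. Let $A=(k^m,k^m,0)$ with $x=1$, $x'=X$, and let $B=(0,k^m,k^m)$ with $y=1$, $y'=Y$, where $X$ and $Y$ are invertible. In a middle term $E$, use the image of $x$ to split $E_2=B_2\oplus A_2$. The relations give
$$x=\begin{pmatrix}0\\1\end{pmatrix},\quad x'=\begin{pmatrix}-gX\\X\end{pmatrix},\quad y=(1\ \ g),\quad y'=(Y\ \ 0)$$
for an arbitrary matrix $g$. The module $E$ lies on the band $(yx)^{-1}y'x'$ exactly when $g$ is invertible, and its monodromy is then $-g^{-1}YgX$. For $m=1$ this is a balancing equation. For general $m$, prescribing all three Jordan forms is the problem of deciding when three conjugacy classes contain matrices with product $1$. This is the Deligne--Simpson problem without the irreducibility condition; compare~\cite{cb2}.
\end{example}

The second example, which is well known, shows that independence of the field fails as soon as we pass from string algebras to type $D$.

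\begin{example}
Orient $D_4$ towards its central vertex. Let $E$ be given by three distinct lines in a plane, let $B$ be the simple module at the centre, and let $A$ be the indecomposable with all dimensions $1$. A copy of $B$ in $E$ with quotient $A$ is a fourth line. So an exact sequence $0\to B\to E\to A\to0$ exists over every field except $\mathbb F_2$.
\end{example}

\end{document}
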